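# The exact semidegree threshold for TT₄-factors, and a stronger theorem for transitive triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every large oriented graph on $n\in4\mathbb Z$ vertices with minimum semidegree at least $17n/38$ can be partitioned into transitive tournaments on four vertices. The bound is best possible for every large $n\in 4\mathbb Z$. We also strengthen the theorem of Balogh, Lo and Molla on transitive triangles: semidegree $7n/18$ can be replaced by total degree $7n/9$ together with outdegree $(1/3+\varepsilon)n$.

## 1. Introduction

Let $TT_r$ be the transitive tournament on $r$ vertices. A *$TT_r$-factor* of an oriented graph $G$ is a partition of $V(G)$ into copies of $TT_r$. Write $\delta^+$, $\delta^0$ and $\delta$ for minimum outdegree, minimum semidegree and minimum total degree.

**Previous results.** Balogh, Lo and Molla [1] proved that $\delta^0\ge7n/18$ forces a $TT_3$-factor for large $n\in3\mathbb Z$. This bound is sharp and was conjectured by Treglown [6]. Yuster [7] showed that $\delta\ge5n/6$ also suffices.

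Treglown [6, Question 7] asked for the semidegree threshold for $TT_r$-factors. To my knowledge it was not known, even asymptotically, for any $r\ge4$; see [2] for a recent account. For $r=4$ the bounds were as follows.

- DeBiasio, Lo, Molla and Treglown [3] proved that the total degree threshold is $(11/12+o(1))n$. This gives the upper bound $(11/24+o(1))n$.
- The analogue of Treglown's construction, a blow-up of the 7-vertex Paley tournament on just over $3n/4$ vertices, gives the lower bound $25n/56-O(1)$. Compare the total degree bound $25/28$ in [7].

**New results.** We determine the threshold exactly. It lies strictly between these bounds.

**Theorem 1.** *Let $n\in4\mathbb Z$ be sufficiently large. Every oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge17n/38$ has a $TT_4$-factor. Some oriented graph on $n$ vertices with $\delta^0=\lceil17n/38\rceil-1$ has none.*

The same method strengthens the main theorem of [1].

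**Theorem 2.** *Let $\varepsilon>0$ and let $n\in3\mathbb Z$ be sufficiently large. An oriented graph $G$ on $n$ vertices has a $TT_3$-factor if*
$$\delta(G)\ge 7n/9\qquad\text{and}\qquad \delta^+(G)+3\delta(G)\ge(8/3+\varepsilon)n .$$
*In particular, $\delta(G)\ge7n/9$ and $\delta^+(G)\ge(1/3+\varepsilon)n$ suffice.*

The hypothesis of [1] implies these conditions with $\varepsilon=1/18$. The first condition is exactly sharp. The second is sharp up to the term $\varepsilon n$ throughout the range $7n/9\le\delta<5n/6$. As in [1], we do not treat small $n$.

**Method.** We reduce to a fractional problem by absorption, solve that problem with stability, and then treat the extremal case. Examining the two neighbourhoods of a vertex of dual weight zero is an idea from [3]. Our construction for Theorem 1 combines constructions from [6] and [3]. The last part of Section 7 adapts the extremal argument of [1].

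A *fractional matching* in a hypergraph gives the edges nonnegative weights, with total at most 1 at each vertex. It is *perfect* if all these totals equal 1. The *load* of a pair of vertices is the total weight of the edges containing it. Besides standard tools, we use two results on $r$-uniform hypergraphs.

**Kahn's theorem** [4, Theorem 1.2]. *For all $r$ and $\beta>0$ there is $\sigma>0$ with the following property. If there is a fractional matching of total weight $f$ with all loads less than $\sigma$, then there is a matching of size at least $(1-\beta)f$.*

**Absorbing lemma** [5, Lemma 1.1]. *For all $r,t$ and $\eta,\alpha>0$ there is $\beta>0$ such that the following holds when the number $n$ of vertices is large. Suppose that for all distinct vertices $x,y$ there are at least $\eta n^{rt-1}$ sets $C$ of size $rt-1$, avoiding $x$ and $y$, such that $C+x$ and $C+y$ both have perfect matchings. Then there is a set $L$, with $|L|\le\alpha n$ and $r\mid |L|$, such that $L\cup W$ has a perfect matching whenever $W\cap L=\emptyset$, $|W|\le\beta n$ and $r\mid|W|$.*

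## 2. Preliminaries and constructions

A *clique* is a vertex set inducing a tournament. A *tile* is a set inducing $TT_r$, where $r\in\{3,4\}$ is given by the context. The *halves* of a vertex $v$ are $N^+(v)$ and $N^-(v)$. Let $B(v)$ be the set of vertices not adjacent to $v$, including $v$ itself. Put
$$m=m(G)=\max_v|B(v)|=|V(G)|-\delta(G)\le |V(G)|-2\delta^0(G).$$

We use the following facts.

**(F1)** Every vertex of a 4-clique lies in a $TT_3$ within it, since two of the other vertices lie in the same half.

**(F2)** A vertex together with a transitive clique in one of its halves is transitive. So in a $TT_4$-free tournament each half has at most three vertices, and a half with three vertices is a cyclic triangle.

**(F3)** If $|X|>jm$, then any $j$ vertices have a common neighbour in $X$.

**(F4)** Suppose the vertices have weights and $|X|>(j-1)m$. Choose $x_1,\dots,x_j$ in turn, each a lightest common neighbour in $X$ of its predecessors. This *greedy clique* has nondecreasing weights, and at most $(i-1)m$ vertices of $X$ are lighter than $x_i$.

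**(F5)** By Hall's theorem, a bipartite graph with two sides of size $b$ has a perfect matching if the minimum degrees of the two sides sum to at least $b$.

Let $R$ be the Paley tournament on $\mathbb Z_7$, in which $i\to j$ when $j-i\in\{1,2,4\}$. Put
$$P=N^+(0)=\{1,2,4\},\qquad Q=N^-(0)=\{3,5,6\},\qquad J=P\cup Q.$$
Let $R^*$ be $R$ with an extra vertex $\infty$ and all arcs from $P$ to $\infty$ and from $\infty$ to $Q$. Part (a) of the next lemma is classical.

**Lemma 3.**

(a) *Up to isomorphism, $R$ is the unique $TT_4$-free tournament on seven vertices.*

(b) *For $l\in J$, there are exactly two ways to add a vertex to $R-\{0,l\}$ and obtain a $TT_4$-free tournament: as a copy of $0$, or as a copy of $l$. They differ in three arcs.*

(c) *If a vertex $x$ is adjacent to all vertices of a regular 5-vertex tournament, then $x$ forms a $TT_4$ with three of them.*

*Proof.* (a) The halves of $R$ are cyclic triangles, so $R$ is $TT_4$-free. Conversely, in a $TT_4$-free tournament on seven vertices all halves are cyclic triangles. Call any vertex $0$, and call its outneighbours $1\to2\to4\to1$. By regularity, the arcs from $N^-(0)$ to $N^+(0)$ form a perfect matching. Label them $6\to1$, $5\to2$, $3\to4$. Then $N^+(1)=\{2,3,5\}$ forces $3\to5$, which determines the remaining arcs.

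(b) The automorphisms $z\mapsto az+b$ with $a\in P$ act transitively on unordered pairs, so assume $l=1$. Let $x$ be the new vertex. Since $2\to3,4,6$ and $2,4,5\to6$, (F2) gives $6\to x\to2$.

If $3\to x$, then $\{4,5,x\}$ is cyclic, and $x$ copies $0$. If $x\to3$, then $4\to x$, because $\{2,3,4\}$ is transitive. Then $\{5,6,x\}$ is cyclic, and $x$ copies $1$. The two extensions differ at $3,4,5$.

(c) Reversing all arcs if necessary, assume $x$ dominates a set $C$ of three of the vertices. Let the other two be $y\to z$. Both outneighbours of $z$ in the regular tournament lie in $C$, and they form a $TT_4$ with $x$ and $z$. ∎

**Sharpness of Theorem 1.** Let $s=\lceil17n/38\rceil-1$ and $a=n-2s$. Take independent sets $V_i$ of size $a$ for $i\in J$, a set $V_0$ of size $s-2a$, and a set $V_\infty$ of size $s-3a$. These sizes sum to $n$. Add all arcs from $V_i$ to $V_j$ whenever $i\to j$ in $R^*$. The set $V_0\cup V_\infty$ has $2(s-3a)+a$ vertices, so we can place on it a tournament of minimum semidegree at least $s-3a$.

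The resulting oriented graph has minimum semidegree $s$. Since $R$ is $TT_4$-free, every $TT_4$ has a vertex in $V_\infty$ or two vertices in $V_0$. A factor therefore requires $|V_0|+2|V_\infty|\ge n/2$. But
$$|V_0|+2|V_\infty|=19s-8n<n/2.$$

**Sharpness of Theorem 2.** The extremal graph in [1, Section 1] has $\delta=\lceil7n/9\rceil-1$ and $\delta^0=\lceil7n/18\rceil-1$. So the first condition cannot be weakened.

For the second, let $a$ be an integer with $n/6<a\le2n/9$. Take independent sets $A_1,A_2$ of size $a$, a set $U$ of size $2a-n/3-1$, and a set $D$ containing the other vertices. Add all arcs $A_1\to A_2\to D\to A_1$ and $A_1\to U\to A_2$. On $D\cup U$ place a tournament that is as regular as possible.

Then $\delta=n-a$ and $\delta^0=\delta^+=a+|U|$, so $\delta^++3\delta=8n/3-1$. A $TT_3$ with two vertices in $A_1\cup A_2$ has its third vertex in $U$. A factor would thus cover at most $n/3+|U|<2a$ vertices of $A_1\cup A_2$, so there is none.

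## 3. Exchanging vertices

Two vertices $x,y$ of an oriented graph $H$ are *exchangeable* if some $(r-1)$-set $E$, called a *witness*, makes both $E+x$ and $E+y$ tiles. Let $\Lambda(H)$ be the graph of exchangeable pairs.

Call a vertex-coloured 5-clique *special* if it can be labelled $a,b,d_1,d_2,d_3$ so that:

- $a\to b\to d_i\to a$ for all $i$, and $d_1\to d_2\to d_3\to d_1$;
- $a,b$ have one colour and $d_1,d_2,d_3$ have another.

**Lemma 4.** *Colour a 5-clique so that any two vertices completing the same pair to a $TT_3$ have the same colour. Then the clique is monochromatic or special.*

*Proof.* If the clique contains a $TT_4$, then that $TT_4$ is monochromatic. The fifth vertex forms a $TT_3$ with two of its vertices, so it has the same colour.

If the clique is regular, it is the tournament $i\to i+1,i+2$ on $\mathbb Z_5$. Here $i$ and $i+3$ both complete $\{i+1,i+2\}$, so the clique is monochromatic.

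Otherwise some vertex $b$ dominates a cyclic triangle $d_1d_2d_3$ and has an inneighbour $a$. All triples $bd_id_j$ are transitive, so the $d_i$ have the same colour. By (F1), $a$ completes some pair $d_id_j$, so $a$ and $b$ have the same colour. If $a\to d_i$ for some $i$, then $abd_i$ is transitive and the two colours coincide. ∎

**Lemma 5.** *Let $H$ have $h$ vertices. Then $\Lambda(H)$ is connected in each of the following cases:*

(i) *$r=3$, $h>4m(H)$ and $\delta^+(H)>m(H)$;*

(ii) *$r=4$ and $\delta^0(H)>4h/9$.*

*Proof.* Colour the vertices by their components in $\Lambda(H)$, and suppose that at least two colours occur. The underlying graph of $H$ is connected, so some arc has ends of different colours. Write $m=m(H)$.

(i) Every clique on at most five vertices extends to a 5-clique. By Lemma 4 there is a special clique $a,b,d_1,d_2,d_3$. The common neighbourhood $Y$ of $a,b$ has more than $2m$ vertices, so it induces a connected graph.

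Let $Y'$ consist of those $y\in Y$ for which $aby$ is cyclic and not monochromatic. Then $d_1\in Y'$. Suppose $y\in Y'$ is adjacent to $z\in Y$, and extend $\{a,b,y,z\}$ to a 5-clique. This clique is special. Since $aby$ is cyclic, its colour class of size two is $\{a,b\}$. Hence $z\in Y'$.

It follows that $Y'=Y$. But $\delta^+>m$ gives a vertex $y\in N^+(a)$ adjacent to $b$, and then $aby$ is transitive. This is a contradiction.

(ii) Here $h>9m$, and every half has more than $4m$ vertices. So a clique on at most five vertices in a half extends to a 5-clique in that half. By (F2) and Lemma 4, this 5-clique is monochromatic or special. We deduce three statements.

*(1) If a special clique lies in a half of $v$, then $v$ has the colour of $a$ and $b$.*

By symmetry under reversal, assume the half is $N^+(v)$. The transitive triangle $v\to b\to d_1$ lies in $N^-(d_2)$, so it lies in a monochromatic or special clique. In either kind of clique, the middle vertex of a $TT_3$ shares its colour with another vertex of that $TT_3$. Since $b$ and $d_1$ differ in colour, $b$ and $v$ agree.

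*(2) No tile has exactly three vertices of one colour.*

Otherwise its source or its sink, say $v$, has that colour. The other three vertices extend to a special clique in a half of $v$. By (1) they are $a,b,d_i$ for some $i$. But this triple is cyclic.

*(3) Suppose a clique in a half of $v$ contains a vertex coloured differently from $v$. Then it has at most two vertices of the colour of $v$, and at most three other vertices.*

By (2), a monochromatic 5-clique in a half of $v$ has the colour of $v$. With (1), this shows that every 5-clique in that half has exactly two or five vertices of the colour of $v$. A failure of (3) would be shown by four vertices, and extending these to a 5-clique gives a contradiction.

Now extend an arc with differently coloured ends to a 10-clique, and work inside this clique. By (3), each vertex sees at most six vertices of other colours. So every colour that occurs does so at least four times. Each vertex therefore sees at least four vertices of other colours, and hence sees one in each half. By (3), it has at most two vertices of its own colour in each half.

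Thus there are exactly two colour classes, and each is a regular 5-vertex tournament. Lemma 3(c) now contradicts (2). ∎

## 4. Reduction to a fractional problem

Suppose that the positive assertion of Theorem 1 (with $r=4$) or Theorem 2 (with $r=3$) fails. Take a sequence of counterexamples $G$ with $n\to\infty$. All asymptotic notation refers to this sequence and is uniform over vertices. "Almost all" means all but $o(n)$. The symbols $\lesssim,\gtrsim,\approx$ allow an additive error $o(1)$.

When $r=3$, we may assume that $\varepsilon\le1/18$. By Yuster's result we may also assume that $n/6<m\le2n/9$, where $m=m(G)$. An arc $x\to y$ forms a tile with every vertex of $N^+(x)\setminus B(y)$. So the number of tiles containing any given arc is at least
$$\delta^+-m\ \ge\ 2m-n/3+\varepsilon n\ \ge\ \varepsilon n. \tag{4.1}$$
Also $2/9<1/4$ and $17/38>4/9$. Hence, for either value of $r$, the graph $G$ satisfies the hypotheses of Lemma 5 with a margin linear in $n$.

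**Lemma 6.** *There is a subgraph $G'$, obtained from $G$ by deleting $o(n)$ vertices and $o(n)$ arcs at each remaining vertex, and a weighting $w:V(G')\to[0,1]$ with the following properties. Every tile of $G'$ has weight at least $1$, the total weight is less than $n/r$, and some vertex has weight $0$.*

*Proof.* We first verify the hypothesis of the absorbing lemma for the hypergraph of tiles. Fix distinct $x,y$. Let $S$ be a uniformly random $h$-subset of $V(G)\setminus\{x,y\}$, where $h$ is a large constant. By Hoeffding's inequality, with probability at least $3/4$ each of $G[S]$, $G[S+x]$ and $G[S+y]$ satisfies the hypotheses of Lemma 5.

Call a pair *strong* if it has at least $\zeta n^{r-1}$ witnesses in $G$. The probability that some non-strong pair in $S\cup\{x,y\}$ has a witness inside $S$ is at most
$$\binom{h+2}{2}\zeta n^{r-1}(2h/n)^{r-1}.$$
This is less than $1/4$ for a small constant $\zeta>0$. So with probability at least $1/2$ there is an $x$–$y$ path of strong pairs whose interior lies in $S$.

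A given set of $j-1$ vertices lies in $S$ with probability $O(n^{1-j})$. Hence, for some $j\le t:=h+1$, there are $\Omega(n^{j-1})$ strong $x$–$y$ paths of length $j$ in $G$.

Form a set $C$ from the interior of such a path, a witness for each of its $j$ pairs, and $t-j$ further tiles. Choose these disjoint from each other and from $x,y$. There are $\Omega(n^r)$ tiles to choose from, because greedy selection gives $\Omega(n^{2^{r-1}})$ cliques of order $2^{r-1}$, each containing a tile. We obtain $\Omega(n^{rt-1})$ sets $C$ of size $rt-1$ such that both $C+x$ and $C+y$ have factors.

Fix $\alpha>0$. Take $\beta$ and $L$ from the absorbing lemma, $\sigma$ from Kahn's theorem, and an integer $g>2/\sigma$. Suppose that $G-L$ has a perfect fractional tiling after every deletion of at most $rg$ arcs at each vertex.

We use a known device for making loads small. Choose perfect fractional tilings $f_1,\dots,f_g$ of $G-L$ in turn, where $f_i$ avoids all arcs having load at least 1 under $f_1+\dots+f_{i-1}$. There are at most $(r-1)g$ such arcs at each vertex, so this is possible. The average of the $f_i$ has all loads at most $2/g$. By Kahn's theorem, some tiling covers all but at most $\beta n$ vertices of $G-L$. The set $L$ absorbs the rest, so $G$ has a factor, a contradiction.

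Letting $\alpha$ tend to zero slowly, we obtain a subgraph $G'$ of the stated form with no perfect fractional tiling. By linear programming duality, it has a nonnegative weighting $w$ of total less than $|V(G')|/r$ in which every tile has weight at least 1. The minimum weight $w_0$ is less than $1/r$. Replace $w$ by $\min\{1,(w-w_0)/(1-rw_0)\}$. ∎

## 5. The structure of a counterexample to Theorem 1

Let $r=4$. Define the *mass* of a vertex set $X$ to be $\mu(X)=38|X|/n$.

**Lemma 7.** *The graph $G$ has disjoint vertex sets $V_i$, for $i\in V(R^*)$, with the following properties.*

- *$\mu(V_0)\approx9$, $\mu(V_\infty)\approx5$, and $\mu(V_i)\approx4$ for $i\in J$.*
- *If $i\to j$ in $R^*$, then every vertex of $V_i$ dominates almost all of $V_j$, and every vertex of $V_j$ is dominated by almost all of $V_i$.*
- *For $i\in J$, every vertex of $V_i$ has $o(n)$ neighbours in $V_i$.*

*Proof.* Work in the graph $G'$ of Lemma 6, and double its weights. Put $\omega(X)=38w(X)/n$. Every tile now has weight at least 2, and $\omega(V(G'))\le19$. Every half has mass $\gtrsim17$, and every set $B(x)$ has mass $\lesssim4$. From (F1) and (F2) we get:

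> **(∗)** If a 3-clique $T$ lies in a half $X$ of $x$, then every vertex of $X\setminus\bigcup_{y\in T}B(y)$ forms a tile with $x$ and two vertices of $T$. This set has mass $\gtrsim5$.

**Step 1: the distribution of the weights.** Let $w(v)=0$. Choose $X\subseteq N^+(v)$ and $Y\subseteq N^-(v)$, each of mass $\approx17$. Let $p_1\le\dots\le p_4$ and $q_1\le\dots\le q_4$ be the weights in greedy 4-cliques of $X$ and $Y$. The first vertex of each clique lies in a $TT_3$ of that clique, which forms a tile with $v$. Hence
$$p_1+p_3+p_4\ge2,\qquad q_1+q_3+q_4\ge2. \tag{5.1}$$

Let $X^*$ and $Y^*$ be the heaviest parts of $X$ and $Y$ of mass $\approx9$. Put $Z=V(G')\setminus(X^*\cup Y^*)$ and $I=\omega(Z)$. Then $\mu(Z)\approx20$. Since $Z$ contains $X\setminus X^*$ and $Y\setminus Y^*$,
$$I\gtrsim8(p_1+q_1). \tag{5.2}$$
By (F4) and (5.1),
$$\omega(X^*)\gtrsim4p_3+5p_4\ge9-\tfrac92p_1,\qquad \omega(Y^*)\gtrsim4q_3+5q_4\ge9-\tfrac92q_1. \tag{5.3}$$
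Thus $19\gtrsim18+\frac7{16}I$, so $I\lesssim16/7$.

A greedy 5-clique $K$ in $Z$ satisfies $w(K)\lesssim I/4$. Let $S$ be the set of vertices forming a tile with three vertices of $K$. Then $\mu(S)\gtrsim5$. Indeed, if $K$ is not regular, this follows from (∗). If $K$ is regular, then by Lemma 3(c) the set $S$ contains the common neighbourhood of $K$, which has mass $\gtrsim18$.

Every vertex of $S$ has weight at least
$$\theta:=2-w(K)\gtrsim2-I/4\gtrsim10/7.$$
So $\mu(S\cap Z)\le I/\theta\lesssim1.6$. By the symmetry between $X$ and $Y$, we may assume that $\mu(S\cap X^*)\gtrsim1.7$. Using the bound $\theta$ on the heaviest unit of mass of $X^*$ gives
$$\omega(X^*)\gtrsim4p_3+4p_4+\theta\gtrsim10-4p_1-I/4.$$
Together with (5.2) and (5.3), this yields
$$19\gtrsim I+\left(10-4p_1-\tfrac14I\right)+\left(9-\tfrac92q_1\right)\gtrsim19+\tfrac3{16}I.$$
Therefore $I,p_1,q_1\approx0$ and $\theta\approx2$. Also $\omega(X^*)\approx10$ and $\omega(Y^*)\approx9$.

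In $Y^*$ we have $9\gtrsim4q_3+5q_4\gtrsim8+q_4$. With (5.1), this gives $q_3\approx q_4\approx1$. Since $\omega(Y^*)\approx9$, almost all vertices of $Y^*$ have weight $\approx1$.

In $X^*$ we have
$$10\gtrsim4p_3+3.3p_4+1.7\theta\gtrsim10+0.7p_3.$$
So $p_3\approx0$ and $p_4\approx2$. The heaviest part of $X^*$ of mass 5 thus accounts for all but $o(1)$ of $\omega(X^*)$.

Consequently the sets
$$A=\{w<0.1\},\qquad D=\{0.1\le w<1.5\},\qquad U=\{w\ge1.5\}$$
have masses $\approx24$, $\approx9$ and $\approx5$, respectively. A tile with three vertices in $A$ has its fourth vertex in $U$.

**Step 2: the classes.** Suppose $x\in A$ has a 3-clique $T\subseteq A$ in a half $X$. By (∗), $X\subseteq U\cup\bigcup_{y\in T}B(y)$. Since $17=5+3\cdot4$,
$$\text{almost all of }U\text{ lies in }X. \tag{5.4}$$
A 7-clique in $A$ would be $TT_4$-free, so each of its vertices would have a 3-clique in both halves. This contradicts (5.4). Hence $A$ contains no 7-clique.

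By (F3), $A$ contains a 6-clique, and this clique has a common neighbour $k_0\in A\cup D$. Necessarily $k_0\in D$. By Lemma 3(a), we can label the 6-clique $k_1,\dots,k_6$ so that $i\mapsto k_i$ is an embedding of $R$.

For $i\in J$, put
$$V_i=A\setminus\bigcup_{j\in J\setminus\{i\}}B(k_j).$$
Each $V_i$ has mass $\gtrsim4$. As $A$ contains no 7-clique, these sets are independent and disjoint. Thus $V_i\subseteq B(x)$ for every $x\in V_i$. It follows that $\mu(V_i)\approx4$ and that each $x\in V_i$ is adjacent to almost all vertices outside $V_i$. In particular, the set $V_0$ of common neighbours of $k_1,\dots,k_6$ in $D$ has mass $\approx9$.

**Step 3: the orientations.** Every 7-clique with six vertices in $A$ and one in $D$ is $TT_4$-free, and so is regular. In a regular tournament, the arcs at one vertex are determined by the other arcs. Hence replacing one vertex of such a clique, so as to obtain another such clique, preserves all orientations.

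Let $x\in V_i$ and $y\in V_j$ be adjacent, with $i,j\in J$. Take a common neighbour $z\in V_0$, and replace $k_0,k_i,k_j$ in turn by $z,x,y$. This shows that the arc between $x$ and $y$ agrees with $R$. For any adjacent $z\in V_0$ and $x\in V_i$, the first two replacements give the same conclusion.

If $i\in P$, every $x\in V_i$ dominates three of $k_1,\dots,k_6$. By (5.4), it dominates almost all of $U$. Similarly, if $i\in Q$, every $x\in V_i$ is dominated by almost all of $U$.

Put $V_\infty=U$. The required properties hold at all vertices of $V_1,\dots,V_6$, so only $o(n^2)$ arcs prescribed by $R^*$ are absent. Deleting $o(n)$ vertices from $V_0$ and $V_\infty$ gives the properties at the remaining vertices of these sets too. All the properties pass from $G'$ to $G$. ∎

## 6. Proof of Theorem 1

We now work in $G$ and construct a factor. Vertices in the sets of Lemma 7 are *core* vertices. A tile exists *robustly* if its unspecified vertices can be chosen in the core while avoiding any given set of $o(n)$ vertices.

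### Types

Put $\gamma=10^{-3}$. For a vertex $x$ and $j\in J$, call the direction $x\to j$ *available* if $x$ has at least $\gamma n$ outneighbours in $V_j$. Define availability of $j\to x$ similarly. Say that $x$ *misses* $j$ if neither direction is available. Since $\mu(B(x))\le4$, a vertex misses at most one index.

We will repeatedly choose core vertices greedily so that they follow $R^*$ among themselves and realise given available directions at one further vertex. Lemma 7 leaves $\Omega(n)$ options at each step.

Give $x$ *type $\infty$* if some available directions to three indices of $J$, together with the arcs of $R$ between them, form a $TT_4$. For every other vertex $x$ there are two cases.

- Suppose $x$ misses no index. Every choice of available directions extends $R-0$ to a $TT_4$-free, hence regular, tournament. So the available directions are exactly those of $0$. Give $x$ *type $0$*.
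- Suppose $x$ misses $l$. By Lemma 3(b), every choice of available directions on $J\setminus\{l\}$ copies $0$ or $l$. No two choices can differ in exactly one arc, so the choice is unique. Give $x$ *type $0$* or *type $l$* accordingly.

Let $W_i$ be the set of vertices of type $i$. These sets partition $V(G)$, and $V_i\subseteq W_i$. Give a vertex *cost* 0 if its type is in $J$, cost 1 if its type is $0$, and cost 2 if its type is $\infty$. The *deficit* of a set $X$ is $|X|/2$ minus its total cost.

Write $a=\sum_{i\in J}|W_i|$ and $u=|W_\infty|$. The deficit of $V(G)$ is the integer
$$\Delta=a-u-n/2=o(n).$$

**Claim A.** *Every vertex $x$ lies robustly in a tile of cost 2.*

*Proof.* For type $\infty$ this follows from the definition.

If $x$ has type $0$, choose a neighbour $d\in V_0$. If $x$ misses neither 1 nor 2, add adjacent common outneighbours of $x,d$ from $V_1$ and $V_2$. Otherwise add adjacent common inneighbours from $V_3$ and $V_5$.

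If $x$ has type $l\in J$, then it misses $l$, so $\mu(B(x)\cap V_0)\lesssim76\gamma$. Some half of $x$ therefore meets $V_0$ in mass greater than $4.4$. This intersection contains an arc $dd'$, even after deleting $o(n)$ vertices. If $x\to d,d'$, add a neighbour of $x$ that dominates $d,d'$, taken from $V_j$ with $j\in Q\setminus\{l\}$. If $d,d'\to x$, add a neighbour of $x$ dominated by $d,d'$, taken from $V_j$ with $j\in P\setminus\{l\}$. ∎

**Claim B.** *A tile of cost 3 exists robustly.*

*Proof.* Choose adjacent $d\in V_0$ and $z\in V_\infty$. If $d\to z$, add vertices of $V_1$ and $V_2$. If $z\to d$, add vertices of $V_3$ and $V_5$. ∎

The next claim is where the exact degree bound is needed.

**Claim C.** *If $\Delta>0$, there are $\Delta$ disjoint tiles, each of cost at most 1.*

*Proof.* Let $x\in V_i$ with $i\in J$. An arc between $x$ and $y\in W_j$, where $j\in\mathbb Z_7$, is *wrong at $x$* if $j=i$ or if its direction disagrees with $R$. Let $t$ be the least integer such that each $V_i$ with $i\in J$ contains a vertex with at most $t$ wrong arcs. Put $s=\delta^0(G)$.

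The total degree of such a vertex gives $2s\le n-|W_i|+t$. Summing over $J$,
$$a\le6(n-2s+t).$$
Its outdegree (if $i\in P$) or its indegree (if $i\in Q$) gives
$$s\le\sum_{j\in T_i}|W_j|+u+t.$$
Here $T_1,\dots,T_6$ are the triples $235,\ 346,\ 126,\ 156,\ 134,\ 245$. Each index of $J$ lies in three of them, so averaging gives $s\le a/2+u+t$. Since $s\ge17n/38$,
$$\Delta\le\tfrac32a-s+t-\tfrac12n\le\tfrac{17}2n-19s+10t\le10t.$$

We can therefore fix $i\in J$ such that every vertex of $V_i$ has at least $\Delta/10$ wrong arcs. A vertex $y$ is the other end of at most $2\gamma n$ arcs that are wrong at vertices of $V_i$, because their directions are unavailable for $y$.

Take a maximal matching among the arcs that are wrong at vertices of $V_i$. Suppose it has fewer than $\Delta$ arcs. Every wrong arc at an unmatched vertex of $V_i$ has a matched other end. So
$$(|V_i|-2\Delta)\,\Delta/10\le2\Delta\cdot2\gamma n,$$
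which is false for large $n$. Hence we have $\Delta$ disjoint wrong arcs. It remains to extend each of them robustly to a tile of cost at most 1. Let its ends be $x\in V_i$ and $y\in W_j$.

If $j=i$, use (F1) to choose a transitive triangle $\{i,k,k'\}$ in $R-0$. Add adjacent vertices of $V_k$ and $V_{k'}$, joined to each other and to both $x$ and $y$ as $R$ prescribes.

If $j\ne i$, choose $l\in J\setminus\{i\}$ such that $j\in\{0,l\}$ and $y$ misses no index outside $\{i,l\}$. Extend $R-\{0,l\}$ by a copy of $j$, and reverse the arc between this copy and $i$. By Lemma 3(b), the result contains a $TT_4$, which must use the reversed arc. Embed this $TT_4$ using $x$, $y$ and two core vertices of cost 0. ∎

### Completing the factor

Removing a tile of cost $c$ changes the deficit by $c-2$. If $\Delta>0$, first remove the tiles of Claim C. In all cases the deficit is now a nonpositive integer of size $o(n)$. Remove tiles of cost 3 until it is zero. Then use Claim A to cover all remaining non-core vertices. Altogether $o(n)$ vertices are removed.

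Let $V_i^*\subseteq V_i$ be what remains, and let $n^*\in4\mathbb Z$ be the number of remaining vertices. Deficit zero means that $|V_0^*|+2|V_\infty^*|=n^*/2$. So $|V_0^*|$ is even, and
$$\sum_{i\in J}|V_i^*|=|V_0^*|+3|V_\infty^*|.$$

The following patterns of classes give tiles, provided the arcs follow $R^*$ and the two vertices of $V_0$, if present, are adjacent:

- $(1,2,3,\infty)$ and $(4,5,6,\infty)$;
- $(0,0,i,j)$ for distinct $i,j$ both in $P$ or both in $Q$;
- $(0,0,1,6)$.

Plan $\lfloor|V_\infty^*|/2\rfloor$ and $\lceil|V_\infty^*|/2\rceil$ tiles of the first two patterns. For each $i\in J$ this leaves $b_i$ vertices of $V_i^*$, of mass $\approx1.5$. The sum $\sum_{i\in J} b_i=|V_0^*|$ is even.

If $b_1+b_2+b_4$ is odd, remove one tile of pattern $(0,0,1,6)$ and update the sets and numbers. Now $\sum_{i\in P}b_i$ and $\sum_{i\in Q}b_i$ are both even. For each pair $\{i,j\}$ in $P$ or $Q$, with third element $k$, plan $(b_i+b_j-b_k)/2$ tiles of pattern $(0,0,i,j)$. The plan uses exactly the right number of vertices from each class, and it has $\Omega(n)$ tiles of each of eight patterns.

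Each vertex of $V_0^*$ has a neighbourhood of mass $\gtrsim5$ in $V_0^*$, while $\mu(V_0^*)\approx9$. By Dirac's theorem, $G[V_0^*]$ has a perfect matching. Distribute its arcs and all other vertices among the patterns according to the plan.

For each pattern, start from its matching arcs or its vertices of $V_\infty^*$, and add one class at a time. Each step requires a perfect matching in a balanced bipartite graph of linear order, in which each vertex is adjacent to almost all of the other side. This exists by (F5). So $G$ has a $TT_4$-factor, a contradiction. ∎

## 7. Proof of Theorem 2

Let $r=3$. Put $\lambda=m(G)/n\in(1/6,2/9]$ and $c=2\lambda-1/3+\varepsilon$. Then $c\le1/6$ and $\lambda-c\ge1/18$.

### Structure

Work in $G'$ with the weights of Lemma 6. Let $x_1,\dots,x_4$ be a greedy clique in $V(G')$, with weights $0=p_1\le p_2\le p_3\le p_4\le1$. By (F1), $p_3+p_4\ge1$. Applying (4.1) to the arc between $x_1$ and $x_2$ shows that at least $(c-o(1))n$ vertices have weight at least $1-p_2$. With (F4), this gives
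$$
\begin{aligned}
\tfrac13&\gtrsim\lambda p_2+\lambda p_3+(1-3\lambda-c)p_4+c(1-p_2)\\
&=\tfrac13+(\lambda-c)p_2+\lambda(p_3+p_4-1)+\left(\tfrac43-6\lambda\right)\left(p_4-\tfrac12\right)+\varepsilon(1-p_4).
\end{aligned}
$$
The last four terms are nonnegative. Hence $p_4\approx1$ and $\lambda\approx2/9$. So $(1/3-o(1))n$ vertices have weight $\approx1$, and the other vertices have total weight $o(n)$. The set $A=\{w<1/3\}$ therefore has size $(2/3+o(1))n$. It contains no tile of $G'$, and hence no 4-clique.

By (F3), $A$ contains a 3-clique, which must be a cyclic triangle $k_1\to k_2\to k_3\to k_1$. Take indices modulo 3, and let $V_i$ be the common neighbourhood of $k_{i-1}$ and $k_{i+1}$ in $A$.

These three sets are independent and disjoint, and each has size at least $(2/9-o(1))n$. As in Section 5, it follows that each has size $(2/9+o(1))n$, and that each vertex of $V_i$ is adjacent to almost all vertices outside $V_i$. Replacing the vertices of the cyclic triangle one at a time shows that all arcs of $G'$ between these sets go from $V_i$ to $V_{i+1}$.

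Delete $o(n)$ vertices from $V(G')\setminus A$ to obtain a set $V_\infty$ in which every vertex is adjacent to almost all of $A$. The *core* is now $V_1\cup V_2\cup V_3\cup V_\infty$. Return to $G$. By (4.1),
$$\text{every arc lies in at least }(1/9+\varepsilon-o(1))n\text{ tiles.} \tag{7.1}$$

### Types and balancing

Define available directions to the indices $1,2,3$ as in Section 6. Again each vertex misses at most one index. Give $x$ type $\infty$ if some available directions to two indices form a $TT_3$ with the arc between those indices.

By (F1), every vertex that misses no index has type $\infty$. Any vertex $x$ not of type $\infty$ thus misses exactly one index $i$, and its only available directions are $i-1\to x\to i+1$. Give it type $i$.

Let $W_i\supseteq V_i$ be the type classes, and put $\Delta=n/3-|W_\infty|=o(n)$. We need three kinds of tiles.

**(a)** *Every vertex $x$ lies robustly in a tile with exactly one vertex of $W_\infty$.*

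This is immediate for type $\infty$. If $x$ has type $i\neq\infty$, choose an outneighbour $y\in V_{i+1}$. At most $3\gamma n+o(n)$ vertices of $V_1\cup V_2\cup V_3$ complete $xy$ to a tile. By (7.1), $\Omega(n)$ vertices of $V_\infty$ do so.

**(b)** *A tile with exactly two vertices of $W_\infty$ exists robustly.*

Choose an arc in $V_\infty$, which is possible since $1/3>2/9$. Extend it to a core tile using (7.1). If all three vertices lie in $V_\infty$, take a common neighbour in $V_1$ and apply (F1) to it.

**(c)** *If $\Delta>0$, there are $\Delta$ disjoint tiles avoiding $W_\infty$.*

Some $W_i$ with $i\in\{1,2,3\}$ has size at least $2n/9+\Delta/3$. Since $m\le2n/9$, every vertex of $V_i$ has at least $\Delta/3$ neighbours in $W_i$. Every vertex of $W_i$ has at most $2\gamma n$ neighbours in $V_i$. The maximal matching argument of Claim C gives $\Delta$ disjoint arcs in $W_i$, each meeting $V_i$. Extend them by distinct common outneighbours in $V_{i+1}$.

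Use (b) or (c) to make exactly a third of the remaining vertices have type $\infty$. Then use (a) to cover the remaining non-core vertices. Let $n_i$ be the number of vertices now left in $V_i$.

For each $i\in\{1,2,3\}$, remove $\max(n_1,n_2,n_3)-n_{i-1}$ tiles of pattern $(i,i+1,\infty)$, found as in (a). This makes the three sizes equal. Altogether we have removed $o(n)$ vertices. The remaining sets satisfy
$$|V_1^*|=|V_2^*|=|V_3^*|=2b,\qquad|V_\infty^*|=3b,$$
for an integer $b=(1/9+o(1))n$.

### Completing the factor

By repeated use of (F5), partition $V_1^*\cup V_2^*\cup V_3^*$ into $b$ blocks. Each block has two vertices in each class and contains all twelve arcs from one class to the next.

Independently in each block, label the two vertices of each class $i$ as $y_i,z_i$ uniformly at random, and select the three arcs $y_i\to z_{i+1}$. The selected arcs form a perfect matching $M$ of $V_1^*\cup V_2^*\cup V_3^*$. Each arc of a block is selected with probability $1/4$.

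A vertex $v\in V_\infty^*$ is completely joined to all but $o(n)$ blocks. In a cyclic triangle, at most one arc goes from $N^+(v)$ to $N^-(v)$. Averaging over the eight triangles of a block completely joined to $v$ shows that $v$ forms a tile with at least eight of its twelve arcs.

So the expected number of arcs of $M$ forming a tile with $v$ is at least $2b-o(n)$. By Hoeffding's inequality and a union bound, we can choose $M$ so that every $v\in V_\infty^*$ forms a tile with at least $2b-o(n)$ arcs of $M$.

An arc of $M$ is completed to a tile by only $o(n)$ vertices outside $V_\infty^*$. By (7.1), it is completed by at least $b+\varepsilon n/2$ vertices of $V_\infty^*$. The two degree bounds sum to more than $3b$, so (F5) matches $M$ to $V_\infty^*$. Thus $G$ has a $TT_3$-factor, a contradiction. ∎
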